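\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}}

\title{Sincere Voting in Collective Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A committee observes Brownian signals about finitely many states and votes on when to stop. I ask which rules admit a Markov equilibrium, possibly mixed, in which members vote as if pivotal. Such an equilibrium exists for all smooth payoffs if and only if the rule is unilateral or unanimous within a fixed group. Every other rule, including simple majority among three members, fails on one example with polynomial payoffs. A committee that meets at Poisson times has a sincere equilibrium under every rule. I describe the limits of these equilibria as meetings become frequent, for any number of states and heterogeneous discounting. Almost every stopping belief has at most two sides, and sincerity can fail only where it has two. With two states, pure sincere equilibria always exist exactly under unilateral rules and two-person unanimity.
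\end{abstract}

\maketitle

\section{Introduction}

A panel that monitors a clinical trial must decide again and again whether it has seen enough. Its members disagree about the value of further evidence, so they vote. Each member's view depends on how the panel will vote later. What does a given voting rule lead such a panel to do?

Zhou (2023) poses this question for arbitrary payoffs and arbitrary families of decisive coalitions. With two states and no discounting, Zhou characterizes the pure Markov equilibria by concavification. The characterization is informative when some player can stop alone or can veto stopping. Under other rules, majority rule among them, every sampling region is an equilibrium, because nobody is pivotal when everyone votes alike. Zhou refines equilibrium in one parametric committee problem and leaves a general solution open, along with the cases of many states and discounting.

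The standard remedy in voting games is to have players vote as if pivotal. The committee should not continue when a decisive coalition strictly prefers to stop, and it should stop only when some decisive coalition would not gain from a short delay. I call a Markov policy with these two properties a \emph{sincere equilibrium}. Randomization is allowed, including randomization in local time. This paper determines when the remedy works and what happens when it does not.

Theorems \ref{thm:exist} and \ref{thm:imposs} give a dichotomy. If any member of a fixed group can stop alone, or if stopping requires all members of a fixed group, a sincere equilibrium always exists. This holds for any number of players and states, with flow costs or with heterogeneous discounting. Under \emph{every} other rule there are two-state payoffs for which no sincere equilibrium exists, pure or mixed. The payoffs are polynomials of degree at most four, and with three players the failure survives small perturbations.

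Theorem \ref{thm:limit} gives a prediction that is available under every rule. If the committee meets at Poisson times, sincere equilibria exist. As meetings become frequent, they converge along subsequences to Markov policies, and every limit obeys explicit local conditions. The key fact is that, however many states there are and however irregular the stopping region is, almost every stopping belief has at most two sides (Lemma \ref{lem:sides}). Where there is one side, the limit is sincere. Where there are two, stopping may rest on two different coalitions, neither of which would approve it in the limit game.

Two applications follow. In a three-member committee, frequent majority voting selects a unique outcome, although a majority strictly prefers never to stop, at every prior (Proposition \ref{prop:example}). In competition in persuasion, two senders never need to randomize, while three sometimes must. This completes a classification of the rules that guarantee a pure sincere equilibrium with two states (Theorem \ref{thm:pure}). Outside that class, the strong equilibria used by Zhou can fail to exist.

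Section \ref{sec:model} sets up the model. Section \ref{sec:simple} treats unilateral and unanimous rules, and Section \ref{sec:general} treats all others. Section \ref{sec:app} contains the applications, and Section \ref{sec:conc} discusses limitations. All proofs are in Appendix \ref{app}.

\subsection{Related Literature}

\para{Collective Information Acquisition}
The model is that of Zhou (2023), which builds on Wald (1947) and Morris and Strack (2019). Strulovici (2010), Albrecht, Anderson and Vroman (2010), Compte and Jehiel (2010), Chan, Lizzeri, Suen and Yariv (2018), and Anesi and Safronov (2023) study voting on experimentation, search and deliberation. They work in discrete time or with particular payoffs. Theorem \ref{thm:imposs} shows that, in continuous time, existence under majority-type rules requires restrictions on payoffs.

\para{Stopping Games}
Stopping by vote in discrete time goes back to Kurano, Yasuda and Nakagami (1980); see also Szajowski and Yasuda (1997) and Herings and Predtetchinski (2021). For wars of attrition driven by a one-dimensional diffusion, D\'ecamps, Gensbittel and Mariotti (2024) and Christensen and Schultz (2024) show that randomization restores the existence of Markov equilibrium. The latter obtain equilibria as limits of discretized games. Under voting, both conclusions fail. Testing a stopping decision against an infinitesimal delay follows the literature on time-inconsistent stopping, such as Christensen and Lindensj\"o (2018).

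\para{Potential Theory}
The space of Markov policies and its compactness come from Dal Maso and Mosco (1987) and Baxter, Dal Maso and Mosco (1987). Lemma \ref{lem:sides} is an analogue, for randomized stopping, of Tsirelson's (1997) theorem on triple points of harmonic measure. Tolsa and Volberg (2016) gave an analytic proof of that theorem by blow-up, and my proof is also by blow-up.

\section{A Model of Sampling by Vote}\label{sec:model}

\subsection{Model Setup}

Players $i\in N=\{1,\dots,n\}$ learn about a state $\theta\in\{0,\dots,d\}$, where $d\ge1$. They observe $S_t=m_\theta t+B_t$, where $B$ is a Brownian motion in $\R^d$ and $m_0,\dots,m_d$ are affinely independent. After subtracting a known drift, we may assume $|m_\theta|^2=2\kappa$ for all $\theta$. Put
\[
h(x)=\sum_\theta e^{m_\theta\cdot x},\qquad p_\theta(x)=e^{m_\theta\cdot x}/h(x).
\]
Each full-support prior equals $p(x)$ for exactly one $x\in\R^d$, and the posterior is then $p(X_t)$ with $X_t=x+S_t$. I therefore call $X_t$ the belief. Up to time $t$, its law has density $e^{-\kappa t}h(X_t)/h(x)$ with respect to Wiener measure. Its generator is $\mathcal L=\frac12\Delta+\nabla\log h\cdot\nabla$.

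If sampling ends at $\tau$, player $i$ receives
\[
e^{-r_i\tau}u_i(X_\tau)-\int_0^\tau e^{-r_it}c_i(X_t)\dd t .
\]

\begin{assumption}\label{ass}
Each $u_i$ is $C^2$ and each $c_i\ge0$ is continuous. The functions $u_i$, $\mathcal Lu_i$ and $c_i$ are bounded. Moreover, one of the following holds:
\begin{itemize}
\item[(D)] $r_i>0$ for all $i$;
\item[(C)] $r_i=0$ and $c_i\ge\underline c>0$ for all $i$.
\end{itemize}
\end{assumption}

The conditions on $u_i$ hold whenever it is a $C^2$ function of the posterior on the closed simplex.

A \textbf{rule} is a non-empty family $\G$ of non-empty \textbf{decisive} coalitions that is closed under taking supersets. Sampling ends when a decisive coalition votes to stop. Given a non-empty group $K\subset N$, the rule is \textbf{unilateral within} $K$ if $\G=\{G:G\cap K\neq\emptyset\}$. It is \textbf{unanimous within} $K$ if $\G=\{G:G\supset K\}$. For $a\in\R^n$, let
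\[
\Phi(a)=\min_{G\in\G}\max_{i\in G}a_i .
\]
If $a$ lists the players' gains from continuing, $\Phi(a)$ is the gain of the pivotal voter. In particular, $\Phi(a)\le0$ if and only if $\{i:a_i\le0\}$ is decisive.

\subsection{Preliminaries: Policies and Stakes}

\para{Markov Policies}
A \textbf{Markov policy} is a $[0,\infty]$-valued Borel measure $\mu$ on $\R^d$ that vanishes on polar sets. It defines a randomized stopping time $\tau$ through its exact Feynman--Kac multiplicative functional. If $\mu=a(x)\dd x$, the committee stops at hazard rate $a(X_t)$. If $\mu$ vanishes on an open set $\mathcal O$ and is infinite on the non-polar subsets of its complement, the policy is \textbf{pure}, with sampling region $\mathcal O$. When $d=1$, a policy consists of a closed set on which stopping is certain and a Radon measure off that set, integrated against local time. These are all the Markovian randomized stopping times (D\'ecamps et al., 2024).

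Write $V_rf(x)=\E_x\int_0^\tau e^{-rt}f(X_t)\dd t$. I use three known facts, which pass from Brownian motion to $X$ through the density above (Dal Maso and Mosco, 1987; Baxter et al., 1987; Blumenthal and Getoor, 1968, Chapter III).
\begin{itemize}
\item[(P1)] $V_r$ is symmetric with respect to $h^2\dd x$.
\item[(P2)] For $r>0$ and bounded $f$, the function $V_rf$ is a difference of bounded $r$-excessive functions, and so is finely continuous.
\item[(P3)] Every sequence of Markov policies has a subsequence that \textbf{converges} to a Markov policy. This means that the joint law of $(X,\tau)$ converges weakly whenever $X_0$ has a density.\footnote{For $d=1$ this is elementary. By Helly's theorem, a subsequence converges vaguely off a closed set near whose points its mass explodes. Local time is continuous in space, and it is positive at a point as soon as that point has been visited.}
\end{itemize}
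Under (C), I consider only policies with $\sup_x\E_x\tau<\infty$. Then (P2) extends to $r=0$ by the resolvent identity.

Let $g_i=(\mathcal L-r_i)u_i-c_i$. By Dynkin's formula, player $i$'s \textbf{gain} from following the policy instead of stopping at once is $w_i=V_{r_i}g_i$. Write $w=(w_1,\dots,w_n)$ and $g=(g_1,\dots,g_n)$. With $r_0=\min_ir_i$, let $T=V_{r_0}1$ be the expected discounted duration. The committee stops for sure on $Z=\{T=0\}$. Define
\[
\nu(A)=\int\E_x\big[e^{-r_0\tau};\,\tau<\infty,\ X_\tau\in A\big]h(x)^2\dd x .
\]
A set is $\nu$-null exactly when, for almost every prior, the committee almost surely does not stop in it.

\para{Solution Concept}
At a belief in $Z$ all gains are zero, so a vote must be judged against a delay. Let $\sigma$ be the exit time from the ball $B_\eps(x)$. Let $w^\eps(x)$ and $T^\eps(x)$ be the gains and the duration if the committee samples until $\sigma$ and then resumes the policy. The players' \textbf{stakes} at $x$ are
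\[
s(x)=\lim_{\eps\to0}w^\eps(x)/T^\eps(x).
\]
The limit exists $\nu$-a.e.\ by Lemma \ref{lem:sides} below. Duration serves only as a unit of account.

\begin{definition}
A Markov policy is a \textbf{sincere equilibrium} if
\begin{itemize}
\item[(S1)] $\Phi(w(x))\ge0$ for every $x$;
\item[(S2)] $\Phi(s(x))\le0$ for $\nu$-a.e.\ $x$.
\end{itemize}
\end{definition}

If (S1) fails, a decisive coalition strictly prefers to stop where the committee continues. If (S2) fails, the committee stops where those who strictly gain from a short delay have the votes to impose it.

\para{The Binary Benchmark}
Let $d=1$, with drifts $\pm m$, zero costs and a common discount rate $r>0$. The following change of variables is standard (see Dayanik and Karatzas, 2003). Put $\beta=\sqrt{m^2+2r}$, $H(x)=2\cosh\beta x$ and $y=e^{\beta x}/H(x)$. For any $F_i\in C^2[0,1]$ with $F_i(0)=F_i(1)=0$, the payoffs $u_i=(H/h)F_i(y)$ satisfy Assumption \ref{ass}, because
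\[
g_i=(H/h)\,2\beta^2y^2(1-y)^2F_i''(y)\qquad\text{and}\qquad y(1-y)=H^{-2}.
\]
By a change of measure, player $i$'s value is $H/h$ times
\[
U_i(y)=\E_yF_i(Y_\tau).
\]
Here $Y$ is the posterior martingale of the experiment with drifts $\pm\beta$, so $Y_\infty\in\{0,1\}$. The common factor $H/h$ does not affect votes, and I drop it, so that $w_i=U_i-F_i$.

I call this the \textbf{binary benchmark}. Its payoffs are exactly those of Zhou's undiscounted model, with $F_i$ the terminal payoff net of sampling costs. For pure policies, (S1) gives $U_i\ge F_i$ for a player who can stop alone, and (S2) makes $U_i$ concave for a veto player (see Appendix \ref{app:pure}). These are Zhou's equilibrium conditions, so sincerity is a refinement of that concept.

\section{Unilateral and Unanimous Rules}\label{sec:simple}

Call an open set \textbf{acceptable} to $K$ if sampling until the belief leaves it gives every member of $K$ a non-negative gain at every belief.

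\begin{theorem}[Existence]\label{thm:exist}
Let Assumption \ref{ass} hold, with any number of players and states.
\begin{itemize}
\item[(a)] If the rule is unilateral within $K$, there is a largest acceptable set, and it is the sampling region of a pure sincere equilibrium.
\item[(b)] If the rule is unanimous within $K$, a sincere equilibrium exists.
\end{itemize}
\end{theorem}

In (a), enlarging $K$ can only shrink the region. Part (a) extends Zhou's maximum equilibrium and shows that it is sincere. Part (b) comes from the frequent-voting limit of Section \ref{sec:freq}, and randomization can be unavoidable there (Theorem \ref{thm:pure}).

Each part rests on a convexity property. Under a unilateral rule, the set $\{\Phi\ge0\}$ of gains that justify continuing is convex. Under a unanimous rule, the set $\{\Phi\le0\}$ of gains that justify stopping is convex.

\section{General Coalitional Rules}\label{sec:general}

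\subsection{An Impossibility Theorem}

\begin{theorem}[Dichotomy]\label{thm:imposs}
A rule admits a sincere equilibrium in every environment satisfying Assumption \ref{ass} if and only if it is unilateral or unanimous within a group. Under any other rule, the binary benchmark has no sincere equilibrium for some polynomial payoffs. If $n=3$, it has none for a $C^2$-open set of payoffs.
\end{theorem}

One example serves all the remaining rules. Such a rule has a minimal decisive coalition $G$ with $|G|\ge2$, since it is not unilateral. It has a second minimal decisive coalition $G'$, since it is not unanimous. Pick $j\in G\setminus G'$ and form three blocs:
\[
P_1=N\setminus G,\qquad P_2=G\setminus\{j\},\qquad P_3=\{j\}.
\]
Since $P_1\cup P_2\supset G'$ and $P_2\cup P_3=G$,
\begin{equation}\label{blocs}
P_1\cup P_2\in\G,\qquad P_2\cup P_3\in\G,\qquad P_2\notin\G,\qquad P_3\notin\G.
\end{equation}
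Give every member of $P_i$ the payoff $F_i$, where
\begin{equation}\label{example}
\begin{aligned}
F_1(y)&=-y(1-y)(20y^2-24y+9),\\
F_2(y)&=y(1-y)(10y-3),\\
F_3(y)&=y(1-y)(4-10y).
\end{aligned}
\end{equation}
I refer to the blocs as players 1, 2 and 3.

The proof shows that all stopping occurs in $[0.3,0.6]$, where the votes cycle. If there are two sure stops, players 1 and 2 remove the lower one. If there is one below $1/2$, they add another above it. If there is one at $1/2$ or above, players 1 and 3 remove it.

Randomization would ordinarily resolve such a cycle, but here it cannot. Since $F_2+F_3$ is strictly concave, players 2 and 3 jointly lose from any information. Player 2 gains from sampling at low beliefs, and player 3 gains at high beliefs. Unless the committee stops for sure somewhere in between, there is a belief at which both lose, and together they are decisive.

\subsection{Frequent Voting}\label{sec:freq}

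Suppose now that votes are held only at meetings, which arrive at Poisson rate $k\ge1$. Let $q(x)$ be the probability that a meeting at belief $x$ ends sampling, so that the policy is $\mu=kq\dd x$. Player $i$'s gain from a failed motion to stop is then $w_i(x)$. Voting as if pivotal means
\begin{equation}\label{meet}
q(x)=1\ \text{ if }\Phi(w(x))<0,\qquad q(x)=0\ \text{ if }\Phi(w(x))>0.
\end{equation}
When $\Phi(w(x))=0$, the indifferent players can produce any $q(x)$ by mixing. I call a solution of \eqref{meet} a \textbf{$k$-equilibrium}.

To describe the limits, I decompose the stakes. Let $\rho=w/T$ off $Z$. During a delay, gains accrue at the rate $g$. Afterwards they accrue at the average rate $\rho(X_\sigma)$. Let $\pi_x^\eps$ be the distribution of these rates, weighted by time:
\[
\int\varphi\dd\pi_x^\eps=
\frac{\E_x\big[\int_0^\sigma\varphi(g(X_t))\dd t+T(X_\sigma)\varphi(\rho(X_\sigma))\big]}{\E_x[\sigma+T(X_\sigma)]}.
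\]

\begin{lemma}[Two Sides]\label{lem:sides}
For every Markov policy and $\nu$-a.e.\ $x$, the stakes $s(x)$ exist and $\pi_x^\eps$ converges weakly to a distribution $\pi_x$ with mean $s(x)$. Moreover, one of the following holds:
\begin{itemize}
\item[(i)] $x\notin Z$, and $\pi_x$ is the point mass at $\rho(x)$;
\item[(ii)] $x\in Z$ is a density point of $Z$, and $\pi_x$ is the point mass at $g(x)$;
\item[(iii)] $x\in Z$, $T^\eps(x)/\eps^2\to\infty$, and $\pi_x$ is supported on at most two points.
\end{itemize}
\end{lemma}

I call the atoms of $\pi_x$ the \textbf{sides} of $x$. With two states, an isolated stopping belief has a left side and a right side. The lemma says that additional states create nothing more complicated.

\begin{definition}
A Markov policy is \textbf{weakly sincere} if it satisfies (S1) and, for $\nu$-a.e.\ $x$, some mean-preserving contraction (MPC) of $\pi_x$ is supported in $\{\Phi\le0\}$.
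\end{definition}

A sincere equilibrium is weakly sincere, since the point mass at $s(x)$ is an MPC of $\pi_x$.

\begin{theorem}[Frequent Voting]\label{thm:limit}
Let Assumption \ref{ass} hold and let $\G$ be any rule. A $k$-equilibrium exists for every $k$. Every sequence of $k$-equilibria with $k\to\infty$ has a convergent subsequence. Along any such subsequence the gains converge in $L^1_{\mathrm{loc}}$ to those of the limit policy, and the limit policy is weakly sincere.
\end{theorem}

Together with Lemma \ref{lem:sides}, the theorem says that almost every stopping belief of a limit policy is of one of four kinds.
\begin{enumerate}
\item The committee randomizes, and the pivotal voter is indifferent: $\Phi(w(x))=0$.
\item The belief is a density point of the stopping region, and a myopic vote favors stopping: $\Phi(g(x))\le0$.
\item The belief is a boundary point with one side, and $\Phi(s(x))=0$. This is smooth pasting for the pivotal voter. Equality holds because (S1) places the sides of a boundary point in $\{\Phi\ge0\}$.
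\item The belief has two sides $a\neq b$, and each of the segments $[a,s(x)]$ and $[s(x),b]$ meets $\{\Phi\le0\}$.
\end{enumerate}
Only the last kind can violate (S2). The intuition is that meetings catch the belief slightly to one side or the other, so different meetings weigh $a$ and $b$ differently and are ended by different coalitions. In the limit, all these meetings take place at the same belief.

\section{Applications}\label{sec:app}

\subsection{A Committee That Stops against Its Majority}

Weak sincerity can be strong enough to determine the outcome.

\begin{proposition}\label{prop:example}
Under \eqref{blocs} and \eqref{example}, the only weakly sincere policy stops at $y=1/2$ and nowhere else. Every sequence of $k$-equilibria with $k\to\infty$ converges to it. It is not a sincere equilibrium.
\end{proposition}

Take three members and simple majority. Every sampling region is then an equilibrium of the unrefined game, while frequent voting selects exactly one. Since $F(1/2)=(-\frac12,\frac12,-\frac14)$, members 1 and 3 strictly prefer never stopping to this outcome, at every prior.

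Up to a common factor, the two sides of $1/2$ are $a=(4,3,-4)$ and $b=(0,-7,6)$. They have equal weights, so $s=(2,-2,1)$. One MPC puts weight $3/4$ on $(2a+b)/3=(\frac83,-\frac13,-\frac23)$, where members 2 and 3 vote to stop. It puts weight $1/4$ on $b$, where members 1 and 2 do.

\subsection{Competition in Persuasion and Strong Equilibrium}

Zhou models competing senders by unanimous stopping, as a dynamic counterpart of Gentzkow and Kamenica (2017). Full revelation is always an unrefined equilibrium of that game, even if every sender dislikes it. Theorem \ref{thm:exist}(b) supplies an equilibrium free of such miscoordination, for any number of states. Whether the senders may need to randomize depends on how many there are.

\begin{theorem}[Pure Strategies]\label{thm:pure}
In the binary benchmark, a pure sincere equilibrium exists for all payoffs if and only if the rule is unilateral within a group or unanimous within a group of two.
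\end{theorem}

With two senders, an equilibrium is found by maximizing $\int_0^1U_1'U_2'\dd y$ over the unrefined pure equilibria.

Call a profile of sampling regions \textbf{strong} if no group can change its members' regions so that all of them weakly gain at every belief and all of them strictly gain at some belief. Zhou's notion of strong equilibrium excludes at least these deviations.

\begin{corollary}\label{cor:strong}
In the binary benchmark, every strong profile induces a sincere equilibrium. Hence, under every rule not listed in Theorem \ref{thm:pure}, there are payoffs with no strong equilibrium.
\end{corollary}

\section{Concluding Remarks}\label{sec:conc}

Sincere Markov voting on when to stop is always possible under unilateral and unanimous rules, and under no others. Frequent voting gives a prediction under every rule, and it departs from sincerity only at two-sided stopping beliefs. Three limitations remain.

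\para{Selection}
Theorem \ref{thm:limit} shows that weak sincerity is necessary for a policy to be a limit of $k$-equilibria. I do not show that it is sufficient, or that limits are unique in general.

\para{Payoffs and Signals}
The existence results assume smooth payoffs and Brownian signals of full rank. They do not cover deadlines, or the discontinuous payoffs of Zhou's committee application. For the impossibility result, smoothness only strengthens the conclusion.

\para{History Dependence}
Theorem \ref{thm:imposs} concerns Markov policies. I leave open whether history-dependent strategies restore sincere voting under every rule.

\appendix

\section{Proofs}\label{app}

\subsection{Potential Theory}

Fix a Markov policy. Let $\bar g=\max_{i\in N}\|g_i\|_\infty$, so that $g$ and $\rho$ take values in $Q=[-\bar g,\bar g]^n$. Set $g_0=1$ and $w_0=T$. For $i=0,\dots,n$, put
\[
z_i=hw_i,\qquad \gamma_i=hg_i-(\kappa+r_i)z_i .
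\]
For $\varphi\in C^2(\R^n)$, put $v_\varphi=z_0\varphi(\rho)$ off $Z$ and $v_\varphi=0$ on $Z$. For $a\in Q$, define the linear form
\[
\ell_a(z)=\varphi(a)z_0+\sum_{i\in N}\partial_i\varphi(a)(z_i-a_iz_0).
\]
When a point $x$ is fixed, $B_t$ means $B_t(x)$ and $A_tv$ is the mean of $v$ over $\partial B_t$. Constants $c,C>0$ may change from line to line.

\begin{lemma}\label{lem:pot}
\emph{(a)} In the sense of distributions, $\frac12\Delta z_i=\hat\nu_i-\gamma_i$. Here $\hat\nu_0=\hat\nu:=\nu/h$ is a Radon measure, and $|\hat\nu_i|\le\bar g\hat\nu$ for $i\in N$.

\emph{(b)} Each $v_\varphi$ is locally a difference of bounded subharmonic functions. Hence every $x$ is a Lebesgue point of $v_\varphi$, and
\begin{equation}\label{jensen}
A_\eps v_\varphi-v_\varphi(x)=\frac1{|\partial B_1|}\int_0^\eps t^{1-d}\,\Delta v_\varphi(B_t)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
(a) For a test function $\xi$, Dynkin's formula gives $\E_x[e^{-r_i\tau}\xi(X_\tau)]=\xi(x)+V_{r_i}(\mathcal L-r_i)\xi(x)$. Integrate against $g_ih^2\dd x$ and use (P1):
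\[
\int\xi\dd\nu_i=\int\big[g_i\xi+w_i(\mathcal L-r_i)\xi\big]h^2\dd x,
\]
where $\nu_i(A)=\int\E_x[e^{-r_i\tau};X_\tau\in A]\,g_ih^2\dd x$. We have $\nu_0=\nu$, and $|\nu_i|\le\bar g\nu$ because $r_i\ge r_0$. Now use $h\mathcal L\xi=(\frac12\Delta-\kappa)(h\xi)$ and set $\hat\nu_i=\nu_i/h$.

(b) On $Q$, every $C^2$ function is a difference of convex ones, so let $\varphi$ be convex. Then $v_\varphi=\max_{a\in Q}\ell_a(z)$. By (a), on a given ball there are $C,C'$ such that $z_0+C'|x|^2$ and all the functions $\ell_a(z)+Cz_0+C'|x|^2$ have non-negative Laplacians. They are finely continuous by (P2), so they coincide everywhere with their subharmonic versions. The maximum over $a$ is a uniform limit of finite maxima, so it is subharmonic too. Formula \eqref{jensen} is Jensen's formula.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $v\ge0$ be bounded, with $v+C|\cdot|^2$ subharmonic near $x$. If $\{v=0\}$ has density one at $x$, then $A_\eps v=o(\eps^2)$.
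\end{lemma}

\begin{proof}
Let $M(\eps)=\sup_{B_\eps}v$. The mean of $v$ over $B_\eps$ is $o(1)M(\eps)$. The sub-mean inequality therefore gives $M(\eps)\le o(1)M(2\eps)+C\eps^2$, and iteration gives $M(\eps)=O(\eps^2)$. So the means over balls are $o(\eps^2)$. Since $A_tv+Ct^2$ is non-decreasing, averaging over $t\in[\eps,(1+\delta)\eps]$ gives $A_\eps v\le3C\delta\eps^2+o(\eps^2)/\delta$ for each $\delta\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sides}]
Fix a countable family $\mathcal D\subset C^2(\R^n)$ that is dense in $C(Q)$ and whose convex members are dense among the continuous convex functions on $Q$. Let it contain the constant $1$, the coordinates, and the functions
\[
\big((\delta^2-|\cdot-a|^2)^+\big)^3\qquad\text{and}\qquad\big((|\cdot-a|^2-\delta^2)^+\big)^3
\]
for rational $a$ and $\delta$. The functions of the last kind are convex.

Under Wiener measure, $\sigma$ is independent of $X_\sigma$ and has mean $\eps^2/d$. Changing measure gives
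\begin{equation}\label{ratio}
\int\varphi\dd\pi_x^\eps=\frac{\eps^2h(x)\varphi(g(x))/d+A_\eps v_\varphi}{\eps^2h(x)/d+A_\eps z_0}+o(1).
\end{equation}
The denominator is $(1+o(1))h(x)T^\eps(x)$. The ratio $w_i^\eps/T^\eps$ has the same expansion, with $\varphi$ the $i$th coordinate. So once $\pi_x$ exists, $s(x)$ exists and is its mean.

Decompose $\hat\nu$ into its absolutely continuous and singular parts. This shows that $\nu$-a.e.\ $x$ falls under one of three cases.

\emph{Case (i): $x\notin Z$.} Then $A_\eps v_\varphi\to v_\varphi(x)$ and $A_\eps z_0\to z_0(x)>0$. By \eqref{ratio}, $\pi_x$ is the point mass at $\rho(x)$.

\emph{Case (ii): $x\in Z$ is a density point of $Z$ at which every $\hat\nu_i$ has a finite Lebesgue derivative.} By Lemma \ref{lem:decay}, $A_\eps z_0=o(\eps^2)$. Since $|v_\varphi|\le Cz_0$, formula \eqref{ratio} shows that $\pi_x$ is the point mass at $g(x)$. By \eqref{jensen}, $\Delta z_i$ has derivative zero at $x$, so $\hat\nu_i$ has derivative $h(x)g_i(x)$.

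\emph{Case (iii): $x\in Z$ and $\hat\nu(B_t)/t^d\to\infty$.} By the Besicovitch differentiation theorem, we may assume that for each $\varphi\in\mathcal D$ there is a number $\vartheta_\varphi$ with
\begin{equation}\label{diff}
\big|\tfrac12\Delta v_\varphi-\vartheta_\varphi\hat\nu\big|(B_t)=o(\hat\nu(B_t)).
\end{equation}
Lemma \ref{lem:pot}(a) gives $\vartheta_1=1$. By \eqref{jensen},
\begin{equation}\label{means}
A_\eps z_0/\eps^2\to\infty,\qquad A_\eps v_\varphi=(\vartheta_\varphi+o(1))A_\eps z_0 .
\end{equation}
So $\pi_x$ exists, $\int\varphi\dd\pi_x=\vartheta_\varphi$, and $T^\eps(x)/\eps^2\to\infty$.

Suppose the support of $\pi_x$ contains three points. Choose non-negative $\varphi_1,\varphi_2,\varphi_3\in\mathcal D$ with disjoint supports and $\vartheta_{\varphi_j}>0$. Let $\bar z(\eps)$ be the mean of $z_0$ over $B_\eps$. Since $\bar z(\eps)/\eps^2\to\infty$, there are $\eps_l\to0$ with $\bar z(2\eps_l)\le8\bar z(\eps_l)$. Define
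\[
f_j^l(\xi)=\frac{v_{\varphi_j}(x+\eps_l\xi)}{\vartheta_{\varphi_j}\bar z(\eps_l)},\qquad|\xi|<2.
\]
These functions are bounded in $L^1$. Testing Lemma \ref{lem:pot}(a) against a cutoff gives $\hat\nu(B_{3\eps_l/2})\le C\eps_l^{d-2}\bar z(\eps_l)$. By \eqref{diff}, on $\{|\xi|<3/2\}$ the measures $\Delta f_j^l$ have bounded variation, and $\Delta(f_1^l-f_2^l)\to0$ in variation.

By interior elliptic estimates, a subsequence converges in $L^1$ on the unit ball, to limits $f_1,f_2,f_3$. Each has mean one by \eqref{means}, their pairwise products vanish a.e., and $f_1-f_2$ is harmonic. This harmonic function vanishes a.e.\ on $\{f_3>0\}$, a set of positive measure, so it is identically zero. Then $f_1^2=f_1f_2=0$, a contradiction.
\end{proof}

Cases (ii) and (iii) also show that
\begin{equation}\label{density}
s_i=\mathrm d\nu_i/\mathrm d\nu\qquad\nu\text{-a.e.\ on }Z.
\end{equation}

\subsection{Frequent Voting}

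\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{Step 1: existence under (D).} The set of measurable $q:\R^d\to[0,1]$ is convex, compact and metrizable in the weak* topology of $L^\infty$. If $q_l\to q$, then $\int_0^tq_l(X_u)\dd u\to\int_0^tq(X_u)\dd u$ in $L^2$, from every starting point. To see this, expand the square and use that $(X_u,X_{u'})$ has a density for $0<u<u'$. Hence the gains converge pointwise and boundedly.

Map $q$, with gains $w$, to the set of $q'$ such that $q'\Phi(w)^+=(1-q')\Phi(w)^-=0$ a.e. This correspondence has non-empty convex values and a closed graph. By the Kakutani--Fan--Glicksberg theorem it has a fixed point. Changing the fixed point on a null set gives \eqref{meet} everywhere.

\emph{Step 2: existence and tails under (C).} Give all players a small discount rate $\delta>0$ and take a $k$-equilibrium. Where $q<1$, some player has $w_i\ge0$, and so
\[
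T\le T_*:=2\max_i\|u_i\|_\infty/\underline c .
\]
Conditioning on the first meeting gives $T\le1+T_*$ everywhere. Let $t_*=4(1+T_*)$. For small $\delta$ it follows that $\mathbb P_x(\tau>t_*)\le1/2$ for all $x$. By the Markov property,
\begin{equation}\label{tail}
\mathbb P_x(\tau>jt_*)\le2^{-j},\qquad j\ge1.
\end{equation}
Let $\delta\to0$ along a sequence on which $q$ converges weak*. By \eqref{tail} and Step 1 the gains converge pointwise, so the limit is a $k$-equilibrium. The same argument with $\delta=0$ shows that every $k$-equilibrium satisfies \eqref{tail}.

\emph{Step 3: convergence and (S1).} By (P3), pass to a convergent subsequence of $k$-equilibria, marked by superscripts $k$. Discounting, or \eqref{tail}, shows that the limit has bounded duration and that $z^k\to z$ as distributions. The $z^k$ are locally uniformly bounded. By Lemma \ref{lem:pot}(a), $\hat\nu^k\to\hat\nu$ vaguely, and the measures $\Delta z_i^k$ have locally bounded variation. Hence $z^k\to z$ in $L^1_{\mathrm{loc}}$. Passing to a further subsequence, assume that the convergence also holds a.e.

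By the Feynman--Kac formula, $\hat\nu_i^k=kq^kz_i^k\dd x$. On $\{\Phi(w^k)<0\}$ we have $q^k=1$. So for compact $A$,
\[
\int_Ah\,\Phi(w^k)^-\dd x\le\bar g\,\hat\nu^k(A)/k\to0 .
\]
Thus $\Phi(w)\ge0$ a.e. Every point is a Lebesgue point of $z$, so (S1) holds.

\emph{Step 4: the stakes at final meetings.} Push $\hat\nu^k$ forward by $x\mapsto(x,\rho^k(x))$. Along a subsequence, these measures converge vaguely on $\R^d\times Q$ to a measure $\hat\nu(\mathrm dx)\,\eta_x(\mathrm da)$, where each $\eta_x$ is a probability. By \eqref{meet}, $\eta_x$ is supported in $\{\Phi\le0\}$ for $\nu$-a.e.\ $x$. It remains to show that $\eta_x$ is an MPC of $\pi_x$.

Let $\varphi\in\mathcal D$ be convex. We have $z^k\in W^{2,p}_{\mathrm{loc}}$ for all finite $p$, and $z_0^k>0$. The map $z\mapsto z_0\varphi(z_1/z_0,\dots,z_n/z_0)$ is convex and homogeneous of degree one, with differential $\ell_\rho$. The chain rule gives
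\[
\tfrac12\Delta v_\varphi^k\ \ge\ \ell_{\rho^k}\big(\tfrac12\Delta z^k\big)=\varphi(\rho^k)\,kq^kz_0^k-\ell_{\rho^k}(\gamma^k).
\]
Almost everywhere off $Z$, $\ell_{\rho^k}(\gamma^k)\to\ell_\rho(\gamma)$. Almost everywhere on $Z$, $\gamma^k\to h\cdot(1,g)$, and $\ell_a(1,g)\le\varphi(g)$ for every $a$ by convexity. Fatou's lemma now gives the inequality of measures
\begin{equation}\label{key}
\Big(\int\varphi\dd\eta_x\Big)\hat\nu(\mathrm dx)\ \le\ \tfrac12\Delta v_\varphi+b_\varphi\dd x,
\qquad
b_\varphi=\begin{cases}\ell_\rho(\gamma)&\text{off }Z,\\ h\varphi(g)&\text{on }Z.\end{cases}
\end{equation}
The function $b_\varphi$ is locally bounded.

\emph{Step 5: differentiation.} Let $x$ fall under one of the cases in the proof of Lemma \ref{lem:sides}. Discarding a $\nu$-null set, assume that $x$ is a $\hat\nu$-Lebesgue point of $\int\varphi\dd\eta_\cdot$ for all $\varphi\in\mathcal D$, and that $\liminf_{t\to0}\hat\nu(B_t)/t^d>0$.

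In case (iii), evaluate \eqref{key} on $B_t$ and divide by $\hat\nu(B_t)$. By \eqref{diff}, $\int\varphi\dd\eta_x\le\vartheta_\varphi=\int\varphi\dd\pi_x$ for all convex $\varphi\in\mathcal D$. So $\eta_x$ is an MPC of $\pi_x$.

In cases (i) and (ii), $\pi_x$ is a point mass at some $a_*$. Take $\varphi=((|\cdot-a|^2-\delta^2)^+)^3\in\mathcal D$ with $|a-a_*|<\delta$. Then $v_\varphi(x)=0$, and both $v_\varphi$ and $b_\varphi$ vanish on a set of density one at $x$. In case (i) this holds because $x$ is a Lebesgue point of $z$. In case (ii) it holds because $g$ is continuous. By \eqref{key}, $\Delta v_\varphi$ is locally bounded below, so Lemma \ref{lem:decay} gives $A_\eps v_\varphi=o(\eps^2)$. If $\int\varphi\dd\eta_x>0$, then \eqref{key} gives $\Delta v_\varphi(B_t)\ge ct^d$ for small $t$, which contradicts \eqref{jensen}. So $\eta_x$ is concentrated on every such closed ball, and $\eta_x=\pi_x$.
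\end{proof}

\subsection{Unilateral and Unanimous Rules}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(b) By Theorem \ref{thm:limit}, a weakly sincere policy exists. The set $\{\Phi\le0\}=\{a:a_i\le0\text{ for all }i\in K\}$ is convex. It therefore contains the mean $s(x)$ of the MPC, which is (S2).

(a) Here $\Phi(a)=\min_{i\in K}a_i$. Call a stopping time \emph{good} if it gives every member of $K$ a non-negative gain from every starting point. Under (C), require also a finite mean, which is then at most $T_*$. Concatenations of good stopping times are good, by the strong Markov property. Increasing limits of good stopping times are good, by dominated convergence.

Since paths are continuous, alternating between the exit times of two open sets yields, in the limit, the exit time of their union. Likewise, the exit time of an increasing union is the limit of the exit times. So the union $\mathcal O$ of all acceptable sets is acceptable, being a countable union of them. Its policy satisfies (S1), and $\nu$ is carried by the complement of $\mathcal O$.\footnote{The exact version of the policy uses the first exit after time zero. This changes gains only on a polar set, and they remain non-negative by (P2).}

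Suppose that $x\notin\mathcal O$ is as in Lemma \ref{lem:sides} and that $s_i(x)>0$ for all $i\in K$. In case (ii), $g_i(x)>0$ for all $i\in K$. A small ball around $x$ is then acceptable, a contradiction.

In cases (i) and (iii), $w_i^\eps(x)/\eps^2\to\infty$ for $i\in K$. Consider sampling until the belief leaves $B_\eps(x)$, and then until it is outside $\mathcal O$. From $x'\in B_\eps(x)$, player $i$'s gain is at least
\[
f_i(x')-C(\eps^2-|x'-x|^2),\qquad f_i(x')=\E_{x'}[e^{-r_i\sigma}w_i(X_\sigma)].
\]
The function $f_i$ is a non-negative solution of $(\mathcal L-r_i)f_i=0$ in the ball, and $f_i(x)=w_i^\eps(x)+O(\eps^2)$. Harnack's inequality and Hopf's barrier give
\[
f_i(x')\ge cf_i(x)\big(1-|x'-x|^2/\eps^2\big),
\]
with $c$ independent of small $\eps$. So this stopping time is good for small $\eps$. Repeating it shows that $\mathcal O\cup B_\eps(x)$ is acceptable, again a contradiction. Hence (S2) holds.
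\end{proof}

\subsection{The Impossibility Theorem}

Work in the binary benchmark. The set $Z$ is closed in $(0,1)$. The values $U_i$ are continuous on $[0,1]$ and vanish at the endpoints. They equal $F_i$ on $Z$ and satisfy $U_i''=w_i\mu$ off $Z$, once a positive factor is absorbed into $\mu$. Let $\Sigma\supset Z$ be the support of $\nu$ in $(0,1)$. Terminal beliefs lie in $\Sigma\cup\{0,1\}$, and under the policy the belief cannot cross a point of $Z$.

The duration $T$ is the gain of a fictitious player with payoff $F_0=-h/(rH)$. This function is smooth with $F_0''>0$ on $(0,1)$, and it tends to zero at both ends. So, from any $y$ and for any stopping time,
\begin{equation}\label{var}
\text{duration}\ \le\ C\,\E_y(Y_\tau-y)^2,
\end{equation}
with $C$ locally uniform in $y$.

\begin{proof}[Proof of Proposition \ref{prop:example}]
By \eqref{blocs}, $\Phi(a)>0$ if $a_1,a_2>0$ or if $a_1,a_3>0$. Also $\Phi(a)<0$ if $a_1,a_2<0$ or if $a_2,a_3<0$. Put $L_i(y)=F_i(y)/y$ and $R_i(y)=F_i(y)/(1-y)$. Then
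\begin{gather*}
L_1'(y)=60y^2-88y+33>0,\qquad L_2(y')-L_2(y)=(y'-y)(13-10y-10y'),\\
R_1'(y)=-60(y-0.3)(y-0.5),\qquad R_1(0.3)=R_1(0.6),\\
R_3(y')-R_3(y)=(y-y')(10y+10y'-4).
\end{gather*}
Fix a weakly sincere policy.

\emph{Step 1: $\Sigma$ is a compact subset of $(0,1)$.} Consider the second divided difference
\[
\frac{F_i(y')-F_i(y)-F_i'(y)(y'-y)}{(y'-y)^2},
\]
which is continuous on $[0,1]^2$. At $y=0$ it equals $(L_i(y')-L_i(0))/y'$, which is positive on $[0,1]$ for $i=1,2$. So it is at least some $c>0$ for all $y$ near $0$. Since $Y$ is a martingale, \eqref{var} shows that $\rho_1$ and $\rho_2$ are positive and locally bounded away from zero there. So are $g_1$ and $g_2$. Every MPC of $\pi_y$ is then carried by $\{a_1,a_2>0\}$, and hence $\nu$ vanishes near $0$. In particular, $w_2>0$ near $0$.

At $y=1$ the divided difference equals $20y'^2-4y'+5$ for $i=1$ and $6+10y'$ for $i=3$. In the same way, $\nu$ vanishes near $1$, and $w_3>0$ there.

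\emph{Step 2: $Z\neq\emptyset$.} Since $F_2+F_3=y(1-y)$ is strictly concave, $w_2+w_3<0$ off $Z$. By (S1), $w_2$ and $w_3$ are not both negative. So $w_2-w_3$ has no zero off $Z$. It is positive near $0$ and negative near $1$, so $Z$ is not empty.

\emph{Step 3: a test for the extreme points of $\Sigma$.} Let $y=\min\Sigma$. Suppose that the terminal beliefs after short delays at $y$ lie in $\{0\}\cup D$, where $D\subset[y,1]$. I claim that the following cannot hold for any $c>0$:
\begin{equation}\tag{L}
L_i'(y)>0\quad\text{and}\quad L_i(y')-L_i(y)\ge c(y'-y)\ \text{ on }D,\qquad i=1,2.
\end{equation}
Suppose it does. The affine function $y'\mapsto y'L_i(y)+\frac{cy}2(y'-y)$ equals $F_i$ at $y$. On $\{0\}\cup D$ it lies below $F_i$ by at least $\frac{cy}2|y'-y|$. By \eqref{var}, $w_1^\eps/T^\eps$ and $w_2^\eps/T^\eps$ are positive and bounded away from zero at $y$.

If $y\notin Z$, then $w_1,w_2>0$ on a neighborhood of $y$. This neighborhood has positive $\nu$-measure, which contradicts weak sincerity.

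If $y\in Z$, then $\nu$ has an atom at $y$, because beliefs below $y$ can stop only there. For $y'<y$ we have $w_i(y')=y'(L_i(y)-L_i(y'))$, also for $i=0$. Here $L_0'(y)>0$, and $T$ is locally Lipschitz. So one side $a$ of $y$ is a positive multiple of $(L_i'(y))_{i\in N}$. The first two coordinates are then positive on the whole segment $[a,s(y)]$. Since $y$ has at most two sides, every MPC of $\pi_y$ charges this segment. This again contradicts weak sincerity, and the claim follows.

Symmetrically, let $y=\max\Sigma$, with terminal beliefs in $D\cup\{1\}$ and $D\subset[0,y]$. Then the following cannot hold:
\begin{equation}\tag{R}
R_i'(y)<0\quad\text{and}\quad R_i(y')-R_i(y)\ge c(y-y')\ \text{ on }D,\qquad i=1,3.
\end{equation}

\emph{Step 4: $\Sigma\subset[0.3,0.6]$ and $Z=\{\min\Sigma\}$.} If $y=\min\Sigma<0.3$, then (L) holds with $D=[y,1]$. If $y=\max\Sigma>0.6$, then (R) holds with $D=[0,y]$. This proves the inclusion. If $Z$ contains a point $y''>y=\min\Sigma$, then (L) holds with $D=[y,y'']\subset[0.3,0.6]$. So $Z=\{\zeta\}$, where $\zeta=\min\Sigma$.

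\emph{Step 5: $\zeta\ge1/2$.} On $(\zeta,1)$, both $w_2-w_3$ and $w_2+w_3$ are negative by Step 2. So $w_2<0$ there, and (S1) forces $w_1\ge0$. Then $U_1''=w_1\mu\ge0$, so $U_1$ lies below its chord:
\[
F_1(y)\le U_1(y)\le(1-y)R_1(\zeta),\qquad y\in(\zeta,1).
\]
Thus $R_1\le R_1(\zeta)$ on $(\zeta,1)$. Since $R_1<R_1(1/2)$ on $[0.3,1/2)$, we get $\zeta\ge1/2$.

\emph{Step 6: conclusion.} If $y=\max\Sigma>1/2$, then (R) holds with $D=\{0\}\cup[1/2,y]$. Indeed, $R_1$ and $R_3$ vanish at $0$, are negative and strictly decreasing on $[1/2,y]$, and have negative derivatives at $y$. Hence $\Sigma=Z=\{1/2\}$.

Theorem \ref{thm:limit} shows that a weakly sincere policy exists, so it is this one, and all sequences of $k$-equilibria converge to it. After a delay at $1/2$, the terminal belief lies in $\{0,1/2,1\}$. So $s(1/2)$ is a positive multiple of $-F(1/2)=(\frac12,-\frac12,\frac14)$, and (S2) fails at an atom of $\nu$.
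\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imposs}]
Sufficiency is Theorem \ref{thm:exist}. Necessity follows from Proposition \ref{prop:example}, because sincere equilibria are weakly sincere.

If $n=3$, each bloc is a single player. Second divided differences depend continuously on $F$ in the $C^2$ norm, so Steps 1--3 apply to all payoffs near \eqref{example}. The inequalities in (L) and (R) are also statements about second divided differences, so Step 4 holds with $[0.29,0.61]$ in place of $[0.3,0.6]$. Steps 5 and 6 hold with $1/2$ replaced by the nearby non-degenerate local maximizer $y_*$ of $R_1$. Since $F_1(y_*)$ and $F_3(y_*)$ are negative, (S2) still fails.
\end{proof}

\subsection{Pure Strategies}\label{app:pure}

Describe a pure policy by its closed stopping set $Z\subset[0,1]$, now including $0$ and $1$. Then $U_i=U_i^Z$ interpolates $F_i$ linearly between the points of $Z$. The measure $\nu_i$ equals $U_i''$ times a positive function common to all players. By \eqref{density}, (S2) says that $\Phi(\mathrm dU''/\mathrm d\nu)\le0$ holds $\nu$-a.e. So under unanimity within $K$, the policy is sincere if and only if
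\begin{equation}\label{puresincere}
\text{$U_i$ is concave for each $i\in K$, and no $y$ has $F_i(y)>U_i(y)$ for all $i\in K$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
By Theorems \ref{thm:exist} and \ref{thm:imposs}, only unanimous rules with $|K|\ge2$ remain.

\emph{Two players.} Let $K=\{1,2\}$, and let $\mathcal Z$ be the family of stopping sets for which $U_1$ and $U_2$ are concave. It contains $\{0,1\}$. The interpolants are uniformly Lipschitz and depend continuously on $Z$ in the Hausdorff metric. So $\mathcal Z$ is compact. By concavity the derivatives converge a.e.\ as well, so $W(Z)=\int_0^1U_1'U_2'\dd y$ is continuous on $\mathcal Z$. Let $Z$ be a maximizer.

Suppose that $F_i(y)>U_i(y)$ for $i=1,2$ at some $y$. Let $\hat U_i$ be the least concave function above $U_i$ with $\hat U_i(y)=F_i(y)$. It exceeds $U_i$ exactly on an interval $(a_i,b_i)\ni y$, and it is affine on $[a_i,y]$ and on $[y,b_i]$. The endpoints belong to $Z$, since $\hat U_i$ cannot leave $U_i$ at a point near which $U_i$ is affine. Put
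\[
Z_1=\big(Z\setminus(\max_ia_i,\min_ib_i)\big)\cup\{y\},\qquad
Z_2=\big(Z\setminus(\min_ia_i,\max_ib_i)\big)\cup\{y\}.
\]
On $Z_2$ we have $F_i=\hat U_i$, so $Z_2\in\mathcal Z$. I show that $W(Z)<W(Z_1)\le W(Z_2)$, contradicting maximality. For two interpolants $f_1,f_2$ with chords $\bar f_1,\bar f_2$ on an interval, integration by parts gives
\begin{equation}\label{parts}
\int f_1'f_2'-\int\bar f_1'\bar f_2'=\int(f_1-\bar f_1)\dd(-f_2')=\int(f_2-\bar f_2)\dd(-f_1').
\end{equation}

On $[\max_ia_i,\min_ib_i]$, the function $U_i^{Z_1}$ is a tent with a strictly concave kink at $y$. It lies above $U_i$. To the left of $y$, its slope is at least that of $\hat U_i$, while the slope of $U_i$ is at most that; the right side is symmetric. Replace $U_1$ by its tent, and then $U_2$ by its tent. By \eqref{parts}, the first replacement weakly raises the integral. The second raises it strictly, because $F_2(y)>U_2(y)$. So $W(Z_1)>W(Z)$.

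Next, say $a_1\le a_2$. On $[a_1,y]$, the function $U_2^{Z_1}=\hat U_2$ is concave, and $U_1^{Z_1}$ lies below its chord $\hat U_1$. Passing to $Z_2$ replaces both by their chords, which weakly raises the integral by \eqref{parts}. The same holds to the right of $y$. So $W(Z_2)\ge W(Z_1)$. This contradiction shows that $Z$ satisfies \eqref{puresincere}.

\emph{Three or more players.} It suffices to treat $K=\{1,2,3\}$ and to give any further members player 1's payoff. Let
\[
(t_1,t_2,t_3,t_4)=(0,4,2,5),\qquad y_j=4^{t_j}/(1+4^{t_j}),
\]
\[
e^1=(0,0,0),\quad e^2=(5,-3,-3),\quad e^3=(5,-4,0),\quad e^4=(4,-6,4).
\]
With indices taken modulo 4, one checks that
\begin{align}
\min_i\,(e_i^{j+1}-e_i^j)&>-|t_{j+1}-t_j|&&\text{for all }j,\label{enter}\\
\max_i\,|e_i^j-e_i^l|&>|t_j-t_l|&&\text{for all }j\neq l.\label{conflict}
\end{align}
Put $v_i^j=2^{e_i^j}\sqrt{y_j(1-y_j)}$. The tent that vanishes at $0$ and $1$ and has height $v_i^j$ at $y_j$ takes at $y_l$ the value
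\begin{equation}\label{tent}
2^{e_i^j-|t_j-t_l|}\sqrt{y_l(1-y_l)}.
\end{equation}
Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le1=\chi(0)$. Set $F_i(y)=\sum_jv_i^j\chi((y-y_j)/\delta)$.

Suppose that \eqref{puresincere} can be satisfied along a sequence $\delta\to0$. If $Z=\{0,1\}$, or if $Z$ has a point of $(0,1)$ outside the four bumps, then concavity gives $U\equiv0$. This violates \eqref{puresincere} at $y_1$. If $Z$ meets only bump $j$, then \eqref{enter} and \eqref{tent} give a violation at $y_{j+1}$ for small $\delta$.

So along a subsequence $Z$ meets two fixed bumps $j\neq l$. The $U_i$ are bounded and concave, hence uniformly Lipschitz near $y_j$. Therefore $U(y_j)=\alpha v^j+o(1)$ for some $\alpha=\alpha(\delta)\in[0,1]$, and \eqref{puresincere} at $y_j$ forces $\alpha\to1$. Likewise $U(y_l)\to v^l$. A concave function lies above its tents, so \eqref{tent} gives $|e_i^j-e_i^l|\le|t_j-t_l|$ for all $i$. This contradicts \eqref{conflict}.
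\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Let $Z$ be the collective stopping set of a strong profile. If (S1) fails at $y$, a decisive coalition can add $y$ to $Z$. Each of its members then gains a non-negative tent function that is positive at $y$, a contradiction.

Suppose that (S2) fails. The function $w'$ has bounded variation on compact subsets of $(0,1)$ and vanishes at all but countably many points of $Z$. The non-atomic part of the derivative of such a function does not charge a level set (Ambrosio, Fusco and Pallara, 2000, Chapter 3). So the non-atomic part of $U''$ is $F''\mathbf 1_Z\dd y$. Hence there are a point $y\in Z\cap(0,1)$ and a group $J$ meeting every decisive coalition such that one of the following holds:
\begin{itemize}
\item $U_j'(y+)>U_j'(y-)$ for all $j\in J$;
\item $y$ is a density point of $Z$, and $F_j''(y)>0$ for all $j\in J$.
\end{itemize}
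Choose $a<y<b$ in $Z$ as follows. On a side from which $y$ is isolated, take the neighboring point of $Z$. Otherwise take a point of $Z$ close to $y$.

In the first case, the slopes of $U_j$ on $(a,y)$ are all smaller than those on $(y,b)$, because $F_j$ is $C^1$. In the second case, $F_j$ is strictly convex on $[a,b]$. Either way, $U_j$ lies strictly below its chord on $(a,b)$ for all $j\in J$. By adding $(a,b)$ to their sampling regions, the members of $J$ remove it from $Z$ and obtain these chords. This contradicts strength. The last assertion of the corollary follows from Theorem \ref{thm:pure}.
\end{proof}

\end{document}
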